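# Resonant collapse in the damped planetary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen and Ortega proved that a single planet under the drag $\delta|u|^{-\beta}|\dot u|^{\alpha}\dot u$ circularizes on an open set of initial conditions when $-3<\gamma=\alpha+2\beta-3<0$. We show that the mutual attraction of several planets, however weak, can prevent this. For all exponents in this range with $\alpha>0$ and for every $N\ge2$, we find open sets of parameters and initial conditions on which $N$ planets remain in a chain of mean-motion resonances and reach the Sun at the same instant. No eccentricity tends to zero. For two planets and suitable drag laws we also prove capture: orbits that start away from resonance, with eccentricities of the order of the masses, end with eccentricities bounded below independently of the masses. The results concern the full planar equations, without averaging or truncation, and hold up to the collision.

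**Keywords.** Damped $N$-body problem, circularization, mean-motion resonance, blowup, normal forms.

## 1. Introduction

See [17] proposed a resisting medium as the reason why planetary orbits are round, and Poincaré examined the idea in [16, Chapter 6]. For one planet the mechanism has a rigorous basis. Kristiansen and Ortega [9] studied
$$\ddot u=-\frac{u}{|u|^3}-\delta\frac{|\dot u|^\alpha}{|u|^\beta}\dot u,\qquad \alpha,\beta\ge0,\tag{1.1}$$
and proved that the eccentricity tends to zero on an open set of initial conditions precisely when
$$-3<\gamma:=\alpha+2\beta-3<0.\tag{1.2}$$
Linear drag is treated in [8, 11, 12], and a dissipation that preserves angular momentum in [10].

The hypothesis of See, however, concerns a system of planets, and planets attract one another. We therefore ask: *Does circularization survive this attraction, at least when the masses are very small?*

Give the Sun mass $1$ and the planets masses $\mu m_1,\dots,\mu m_N$. In heliocentric coordinates $u_i\in\mathbb C$ the equations are
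$$\ddot u_i=-\frac{(1+\mu m_i)u_i}{|u_i|^3}+\mu\sum_{l\ne i}m_l\Big(\frac{u_l-u_i}{|u_l-u_i|^3}-\frac{u_l}{|u_l|^3}\Big)-\delta_i\frac{|w_i|^\alpha}{|u_i|^\beta}w_i,\qquad w_i=\dot u_i-\eta\frac{\mathrm iu_i}{|u_i|^{3/2}} .\tag{1.3}$$
The medium rotates at a fraction $\eta\in[0,1)$ of the circular velocity. The classical medium is at rest, $\eta=0$, while a protoplanetary disc has $\eta$ close to $1$. For $\mu=\eta=0$ we recover $N$ copies of (1.1).

We show that the answer is no in general. If (1.2) holds and $\alpha+\eta>0$, any number of planets can lock into resonance and fall into the Sun together, with eccentricities bounded away from zero. For two planets the drag can even turn almost circular orbits into eccentric ones.

Resonant trapping is familiar in astronomy. It goes back to Goldreich [5] and, for gas drag, to Weidenschilling and Davis [21]. The adiabatic theory of capture is due to Neishtadt [15] and Henrard [7]. Goldreich and Schlichting [6] showed that drag can amplify the librations, so that capture may be only temporary. The works closest to ours are that paper and Deck and Batygin [4], who obtained a stability criterion for two massive planets; see also [2]. These criteria are derived for averaged equations truncated in the eccentricities. Numerical experiments show migrating systems following families of periodic orbits [20]. To our knowledge, permanent trapping has not been proved for the $N$-body equations themselves.

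The truncated models cannot settle the matter. Under (1.2) the drag becomes negligible against gravity near the Sun, so every conservative term that was discarded, however small, eventually exceeds it. Moreover, the planets make infinitely many revolutions.

We proceed in three steps. As in [8, 9], we blow up the collision, which turns the undamped problem into an invariant boundary. On this boundary we find resonant periodic orbits, of the kind de Sitter found for three satellites (see [3]), and we prove that an elliptic orbit attracts under an algebraic damping condition. This step uses a Lyapunov function built from a normal form, an idea used for planar asymptotically Hamiltonian systems by Sultanov [19]. Finally, we verify the damping condition. The drag tends to separate the planets, which amplifies librations, but it also damps eccentricities. We tune the chain so that each libration is coupled to an eccentricity oscillation of the same frequency, and the damping then prevails.

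### 1.1. Overview

Section 2 contains the basic expansions and the definition of resonant collapse. The theorems are stated in Section 3. Section 4 gives the blowup and the normal form, and Section 5 the attraction criterion. We verify the criterion for chains in Section 6 and for capture in Section 7. The proofs are completed in Section 8, and Section 9 lists what remains open.

## 2. The notion of resonant collapse

Throughout we assume (1.2) and write $s=\alpha+2\beta\in(0,3)$.

### 2.1. The undamped system

Define momenta $\tilde u_i$ by $\dot u_i=\tilde u_i/m_i+\mu\sum_l\tilde u_l$. Without drag, (1.3) has the Hamiltonian $H=H_0+\mu H_1$, where
$$H_0=\sum_i\Big(\frac{|\tilde u_i|^2}{2m_i}-\frac{m_i}{|u_i|}\Big),\qquad H_1=\frac12\Big|\sum_i\tilde u_i\Big|^2-\sum_{i<l}\frac{m_im_l}{|u_i-u_l|}.$$

Let $e_i,\lambda_i,\varpi_i$ be the eccentricity, mean longitude and longitude of pericentre of the $i$th Kepler ellipse of $H_0$, and let $(\Lambda_i/m_i)^2$ be its semi-major axis. Put
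$$\Gamma_i=\Lambda_i\big(1-\sqrt{1-e_i^2}\big),\qquad \xi_i=\sqrt{\Gamma_i}\,\mathrm e^{\mathrm i\varpi_i}.$$
The pairs $(\Lambda_i,\lambda_i)$ and $(\Gamma_i,-\varpi_i)$ are canonical, and $(\Lambda,\lambda,\xi)$ are analytic coordinates near circular orbits. We have $H_0=-\sum m_i^3/(2\Lambda_i^2)$, and the angular momentum is $L=\sum(\Lambda_i-\Gamma_i)$. The osculating eccentricities computed from $(u_i,\dot u_i)$, as in [9], differ from the $e_i$ by $O(\mu)$. All our results hold for either choice.

A *type* is a list $j=(j_1,\dots,j_{N-1})$ of positive integers. It determines the constants
$$n_1=1,\qquad n_{k+1}=\frac{j_k}{j_k+1}n_k,\qquad a_i=n_i^{-2/3},\qquad\Lambda_i^*=m_i\sqrt{a_i},$$
and the angles
$$\phi_k=(j_k+1)\lambda_{k+1}-j_k\lambda_k,\qquad\theta=\frac{\lambda_1-\lambda_2}{n_1-n_2}.$$
We call $j$ *admissible* if, for $l\ge i+2$, the ratio $n_i/n_l$ is never of the form $1+1/\mathsf n$ with $\mathsf n\in\mathbb N$.

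We use $(\theta,\phi)$ as linear coordinates on $\mathbb R^N\ni\lambda$. Since $\partial_\theta\lambda_i=n_i$, every function on phase space is periodic in $\theta$ with period $T=2\pi\prod(j_k+1)$. A bar over such a function denotes its mean over $\theta$.

Let $B_{\mathsf n}(r)=\frac1\pi\int_0^{2\pi}(1-2r\cos t+r^2)^{-1/2}\cos \mathsf nt\,dt$. At $r=(\mathsf n/(\mathsf n+1))^{2/3}$, put
$$f_{\mathsf n}=\big(\mathsf n+1+\tfrac r2\partial_r\big)B_{\mathsf n+1},\qquad \tilde f_{\mathsf n}=\big(\mathsf n+\tfrac12+\tfrac r2\partial_r\big)B_{\mathsf n}-\begin{cases}2r,&\mathsf n=1,\\0,&\mathsf n\ge2.\end{cases}$$

**Lemma 2.1.** *For admissible $j$, up to a function of $\Lambda$ and terms $O(|\xi|^2+|\xi||\Lambda-\Lambda^*|)$,*
$$\overline{H_1}=\sum_k\frac{m_km_{k+1}}{a_{k+1}}\Big[f_{j_k}e_k\cos(\phi_k-\varpi_k)-\tilde f_{j_k}e_{k+1}\cos(\phi_k-\varpi_{k+1})\Big].$$
*Moreover $f_{\mathsf n},\tilde f_{\mathsf n}>0$, and $\tilde f_{\mathsf n}\to\infty$ as $\mathsf n\to\infty$.*

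*Proof.* In the interaction of planets $i<l$, the terms of degree $0$ and $1$ in $\xi$ have arguments $\mathsf n(\lambda_l-\lambda_i)$ and $(\mathsf n+1)\lambda_l-\mathsf n\lambda_i-\varpi$, with $\mathsf n\in\mathbb Z$. By admissibility, the only non-constant ones that survive the mean are those displayed. Their coefficients are classical; see [14, Appendix B] and [4, Eq. (1)]. The term $2r=r^{-1/2}$ for $\mathsf n=1$ comes from $\tilde u_k\cdot\tilde u_{k+1}$.

The Taylor series of $B_{\mathsf n}$ has non-negative coefficients and infinitely many terms, the first being $2\binom{2\mathsf n}{\mathsf n}4^{-\mathsf n}r^{\mathsf n}$. This gives $f_{\mathsf n}>0$ and $\tilde f_1>0$. It also gives $\tilde f_{\mathsf n}\ge \mathrm e^{-2/3}\sqrt{\mathsf n}$ for $\mathsf n\ge2$. ∎

### 2.2. The damped system

**Lemma 2.2.** *Let $\mu=0$. The mean over $\lambda_i$ of the drag on planet $i$ has no component along $\lambda_i$ or $\varpi_i$. Its other components are*
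$$\dot\Lambda_i=-\kappa_i\Lambda_i\big(1+pe_i^2+O(e_i^4)\big),\qquad\dot\Gamma_i=-\kappa_i\Gamma_i\big(1+2\sigma+O(e_i^2)\big),$$
*where $\kappa_i=\delta_i(1-\eta)^{\alpha+1}(\Lambda_i/m_i)^{-s}$, and $p,\sigma$ depend only on $\alpha,\beta,\eta$. We have*
$$2\sigma-s=\frac{\alpha+2\eta}{1-\eta}.\tag{2.1}$$
*If $\eta=0$, then $\sigma=\alpha+\beta$ and $p=\frac14(\sigma^2+2\sigma+\beta)$. If $\alpha=0$ and $\eta\to1$, then $(1-\eta)\sigma\to1$ and $(1-\eta)p\to\frac1{16}(5+4\beta)$.*

*Proof.* The drag is analytic near circular orbits and invariant under rotations. It is also invariant under $(u,\dot u)\mapsto(\overline u,-\overline{\dot u})$ (complex conjugates), which changes the signs of $\lambda$ and $\varpi$. Together with homogeneity, this gives the stated form.

The divergence of the drag field is $-(2+\alpha)\delta_i|u|^{-\beta}|w|^\alpha$. On a circular orbit it equals $-(2+\alpha)\kappa_i/(1-\eta)$. The divergence of the mean field at $\xi_i=0$ is $-(1-s)\kappa_i-(1+2\sigma)\kappa_i$. Equating the two gives (2.1).

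Finally, for unit semi-major axis, $-\dot\Lambda_i/\Lambda_i$ is the time average of $\delta_i|u|^{-\beta}|w|^\alpha\,w\cdot\dot u$. In terms of the eccentric anomaly $E$,
$$|u|=1-e\cos E,\quad dt=|u|\,dE,\quad|\dot u|^2=\frac2{|u|}-1,\quad w\cdot\dot u=|\dot u|^2-\eta|u|^{-3/2}\sqrt{1-e^2}.$$
Expanding to order $e^2$ gives the values of $p$. ∎

We write $\asymp$ when the ratio of two quantities stays between positive constants.

**Definition 2.3.** A solution of (1.3), with maximal forward interval $[0,\omega)$, is a *resonant collapse of type $j$* if the following hold as $t\to\omega$.

1. $\omega<\infty$, and $|u_i(t)|\asymp(\omega-t)^{2/s}$ for every $i$.
2. $0<\liminf e_i\le\limsup e_i<1$ for every $i$.
3. For every $k$, the angles $\phi_k-\varpi_k$ and $\phi_k-\varpi_{k+1}-\pi$ eventually stay within $\pi/4$ of $0$ modulo $2\pi$.
4. After rescaling to a fixed energy, and modulo rotations, the solution converges to an orbit of the undamped problem that is periodic in a uniformly rotating frame.

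In particular, no planet circularizes in the sense of [9].

## 3. Main results

**Theorem 3.1.** *Assume (1.2) and $\alpha+\eta>0$, and let $N\ge2$. There are a type $j$ and a non-empty open set $\mathcal M$ of vectors $(m_1,\dots,m_N)$ with the following property. For every sufficiently small $\mu>0$ there is a non-empty open set $\mathcal D_\mu$ of coefficients $(\delta_1,\dots,\delta_N)$ such that, for all parameters in $\mathcal M\times\mathcal D_\mu$, resonant collapse of type $j$ occurs on a non-empty open set of initial conditions. For these solutions $e_i(t)\asymp\mu^{1/3}$ near $t=\omega$, with constants independent of $\mu$.*

*If $N=2$ and $\eta=0$, then $j$ is arbitrary, and $\mathcal M$ can be chosen to contain any given $(m_1,m_2)$.*

The eccentricities here are much larger than the short-period perturbations, which are $O(\mu)$, but they still vanish with $\mu$. In the next theorem neither they nor the drag coefficients depend on $\mu$.

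**Theorem 3.2.** *Assume (1.2) and $N=2$. Consider either of the following cases.*

* **(A)** *$\eta=0$, $j=1$, $(\alpha+\beta)^2>2\alpha+5\beta$, the ratio $m_2/m_1$ is sufficiently small, and $\delta_2/\delta_1$ lies in a suitable open interval.*
* **(B)** *$\alpha=0$, the type $j$ and the masses $m_1,m_2$ are arbitrary,*
$$\frac{\delta_2}{\delta_1}\Big(\frac{a_1}{a_2}\Big)^\beta>\max\Big\{1,\ \frac{a_2}{a_1}\Big(\frac{f_j\,m_2}{\tilde f_j\,m_1}\Big)^2\Big\},\tag{3.1}$$
*and $\eta<1$ is sufficiently close to $1$.*

*Then there are constants $e_0,\Delta_0,C>0$ such that, for every sufficiently small $\mu>0$, there is a non-empty open set of initial conditions on which:*

1. *initially $e_1,e_2\le C\mu$, and the ratio of the osculating periods exceeds $(j+1)/j+\Delta_0$;*
2. *the solution is a resonant collapse of type $j$, with $\liminf_{t\to\omega}e_i(t)\ge e_0$ for $i=1,2$.*

**Remark 3.3.** Case (A) is an open part of the range (1.2), and it includes $\beta=0$, $2<\alpha<3$. There the very law that circularizes one planet makes two planets eccentric.

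In (3.1), the first bound says that the migration is convergent. The second is the stability condition found in the averaged model by Deck and Batygin [4, Eq. (17)]. Case (B) proves that this condition leads to permanent capture in the full problem.

The drag coefficients need not be small. What has to be small is the ratio of drag to gravity, and this holds when the planets start close enough to the Sun.

## 4. Blowup and normal form

### 4.1. Blowing up the collision

Let $H_*=H_0(\Lambda^*)$. We write a state of negative energy as $(\rho^2u,\rho^{-1}\tilde u)$, with $H(u,\tilde u)=H_*$. Let $Z$ generate this scaling, so that $ZH=-2H$ and $Z=\sum(\Lambda_i\partial_{\Lambda_i}+\Gamma_i\partial_{\Gamma_i})$.

Take a reference value $\delta>0$, and let $Y_{\rm dr}$ be the drag field with coefficients $\delta_i/\delta$. Put
$$x=\delta\rho^{-\gamma},\qquad d\tau=\rho^{-3}dt,\qquad\mathsf k=\frac{Y_{\rm dr}H}{2H}.$$
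By homogeneity, (1.3) becomes
$$\frac{d(u,\tilde u)}{d\tau}=X_H+x\,(Y_{\rm dr}+\mathsf kZ),\qquad\frac{dx}{d\tau}=\gamma\,\mathsf k\,x^2,\tag{4.1}$$
on the level $H=H_*$. The collision is now the invariant boundary $x=0$, which carries the undamped flow.

### 4.2. Resonant coordinates

Let $(K,P_1,\dots,P_{N-1})$ be the actions conjugate to $(\theta,\phi)$, defined by
$$\Lambda=\Lambda^*+K\nabla_\lambda\theta+\ell(P),\qquad\ell_i(P)=(j_{i-1}+1)P_{i-1}-j_iP_i,\qquad P_0=P_N=0 .$$
Note that $\sum n_i\ell_i=0$ and $\sum\ell_i=\sum P_k$. The quantity
$$J=L-\sum\Lambda_i^*=\sum P_k-\sum\Gamma_i$$
is conserved by the undamped flow.

We shift $\varpi_i$ by $(i-1)\pi$ and $\phi_k$ by $(k-1)\pi$. The sum in Lemma 2.1 then becomes, to first order in $\xi$,
$$\mathcal H_1=2\sum_{i,k}g_{ik}\sqrt{\Gamma_i}\cos(\phi_k-\varpi_i),$$
where the only non-zero coefficients are
$$g_{kk}=\frac{m_km_{k+1}f_{j_k}}{a_{k+1}\sqrt{2\Lambda_k^*}},\qquad g_{k+1,k}=\frac{m_km_{k+1}\tilde f_{j_k}}{a_{k+1}\sqrt{2\Lambda_{k+1}^*}}.\tag{4.2}$$
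We put $g_i=\sum_kg_{ik}>0$.

Since $\partial_KH_0(\Lambda^*)=1$, we can solve $H=H_*$ for $K=-\mathcal K$ and take $\theta$ as time. The undamped flow then has the $T$-periodic Hamiltonian $\mathcal K=\mathcal K_0(P)+\mu\mathcal K_1$, with
$$\mathcal K_0=-\tfrac12P^\top MP+O(|P|^3),\qquad P^\top MP=\sum A_i\ell_i(P)^2,\qquad A_i=\frac{3}{m_ia_i^2},$$
and $\mathcal K_1=H_1/\partial_KH_0+O(\mu)$. The matrix $M$ is positive definite.

We remove the rotations by using the coordinates $z=(y,J)$, where
$$y=\big((P_k,\phi_k-\phi_1)_{k\ge2},\ (\xi_i\mathrm e^{-\mathrm i\phi_1})_{i}\big).$$
On each level of $J$ the symplectic form is constant in $y$. The system (4.1) takes the form
$$z'=X(\theta,z)+xY(\theta,z)+O(x^2),\qquad x'=-x^2\,\Xi(\theta,z)+O(x^3),\tag{4.3}$$
where $'=d/d\theta$, and $X$ is the Hamiltonian field of $\mathcal K$ in $y$, with $J$ fixed.

### 4.3. The normal form

**Lemma 4.1.** *Fix $d\ge3$. For small $\mu$, and every base point $z_0$ near $0$, there is a $T$-periodic change of $y$, canonical for each $(\theta,J)$, that transforms $\mathcal K$ into*
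$$\mathcal K_0+\mu\big(\overline{\mathcal K_1}+\mu\mathcal K_2(z;z_0,\mu)\big)+O(|z-z_0|^{d+1}).$$
*The function $\mathcal K_2$ is smooth and independent of $\theta$. The change differs from the identity by $O(\mu)$, together with its derivatives in $z$ and $z_0$.*

*Proof.* Use the time-one map of $\mu S$, where $S$ is a polynomial of degree $d$ in $z-z_0$ whose coefficients are $C^1$, $T$-periodic and of mean zero. Let $\mathcal K^S$ be the new Hamiltonian. The quotient $(\mathcal K^S-\mathcal K_0)/\mu$ extends smoothly to $\mu=0$, where it equals $\mathcal K_1+\{\mathcal K_0,S\}-\partial_\theta S$. We require its $d$-jet at $z_0$ to be independent of $\theta$.

At $z=0$ the field of $\mathcal K_0$ vanishes and has nilpotent linear part. Hence $\{\mathcal K_0,\cdot\}$ acts nilpotently on $d$-jets at $0$. It follows that $\partial_\theta-\{\mathcal K_0,\cdot\}$ is an isomorphism from $C^1$ to $C^0$ jets of mean zero. The implicit function theorem now gives $S$, depending smoothly on $(z_0,\mu)$. The formula follows because $\{\mathcal K_0,S\}$ has mean zero. ∎

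Now let $\epsilon>0$ be small and put $\chi=\mu/\epsilon^3$. We replace $(P,\Gamma,J,\xi)$ by $(\epsilon^2P,\epsilon^2\Gamma,\epsilon^2J,\epsilon\xi)$. From here on, $O(\epsilon)$ includes derivatives in the scaled variables. It is uniform on bounded sets and for $0<\chi\le\chi_0$, where $\chi_0$ is any fixed number.

We consider two regimes for the drag.

* **(I)** $\eta$ is fixed and $\delta_i=\delta(1-\eta)^{-\alpha-1}a_i^{s/2}(1+\epsilon^2b_i)$, with $b_i\in\mathbb R$. We put $s_0=s$, $p_i=p$ and $\sigma_i=\sigma$.
* **(II)** $\alpha=0$, $1-\eta=b_0\epsilon^2$ and $\delta_i=\delta\sigma_ia_i^\beta$, with $b_0,\sigma_i>0$. We put $s_0=0$, $p_i=\frac1{16}(5+4\beta)\sigma_i$ and $b_i=b_0\sigma_i$.

The *model drag* has no angular components, and
$$\ell_i'=s_0\ell_i-2p_i\Gamma_i-\Lambda_i^*b_i+\mathsf k_1\Lambda_i^*,\qquad\Gamma_i'=-2\sigma_i\Gamma_i .\tag{4.4}$$
Here $\mathsf k_1$ is determined by $\sum n_i\ell_i'=0$. Put
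$$\nu_i=1-n_i\frac{\sum_l\Lambda_l^*}{\sum_l n_l\Lambda_l^*},$$
so that $\sum\nu_i\Lambda_i^*=0$. Multiplying (4.4) by $\nu_i$ and summing, we find
$$\sum P_k'=s_0\sum P_k-2\sum p_i\nu_i\Gamma_i-\sum\nu_i\Lambda_i^*b_i .\tag{4.5}$$

**Proposition 4.2.** *Fix an admissible type and $d\ge3$, and let $\epsilon$ be small. There is a curve $z(h)$, $h\in[\frac12,2]$, which is a graph $y=y(J)$. There is also a $T$-periodic change of $y$, canonical for each $(\theta,J)$ and of size $O(\mu)$ in the unscaled variables, after which the following hold.*

**(a)** *The Hamiltonian is $\epsilon^2\mathcal H(y,J)+O(|y-y(J)|^{d+1})$, where*
$$\mathcal H=\mathcal H_0(P)+\chi\big(\mathcal H_1+O(\epsilon)\big),\qquad\mathcal H_0=-\tfrac12P^\top MP+\epsilon^2O(|P|^3).\tag{4.6}$$

**(b)** *The point $y(J)$ is a non-degenerate local maximum of $\mathcal H(\cdot,J)$. Along the curve, with $\mathbf 1=(1,\dots,1)$,*
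$$P=\chi\big(hM^{-1}\mathbf 1+O(\epsilon)\big),\qquad\sqrt{\Gamma_i}=g_i/h+O(\epsilon),\qquad\phi_k-\varpi_i=O(\epsilon).\tag{4.7}$$

**(c)** *$\overline Y=Y^0+\chi O(\epsilon)$. The field $Y^0$ depends only on the actions $(P,\Gamma)$, has no angular components, and differs from (4.4) by $O(\epsilon)$.*

**(d)** *$0<\overline\Xi<4$ along the curve.*

*Proof.* Apply Lemma 4.1 and rescale. By Lemma 2.1, the autonomous part is $\epsilon^2$ times a function of the form (4.6), up to a constant. Its $O(\epsilon)$ term depends smoothly on $z_0$.

We choose $z_0$ as a solution of
$$\nabla_z\mathcal H+\chi h\nabla_zJ=0\quad\text{at }z=z_0 .$$
Divide by $\chi$, and take as unknowns $P/\chi$, $\Gamma$ and the angles modulo rotation. The system is then an $O(\epsilon)$ perturbation of
$$MP/\chi=h\mathbf 1,\qquad\partial_{\Gamma_i}\mathcal H_1=h,\qquad\partial_\phi\mathcal H_1=\partial_\varpi\mathcal H_1=0 .$$
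These equations have the solution (4.7) with the errors omitted. At this solution the Hessian of $\mathcal H_1$ is negative definite modulo rotation, because the non-zero $g_{ik}$ connect all the angles. The implicit function theorem gives $z(h)$, uniformly in $\chi$. Moreover,
$$\frac{dJ}{dh}=\chi\mathbf 1^\top M^{-1}\mathbf 1+2h^{-3}\sum g_i^2+O(\epsilon)>0 .$$
On each level of $J$ we now apply Lemma 4.1 with the base point $(y(J),J)$. This proves (a) and (b).

For (c), first set $\mu=0$. Then $d\theta/d\tau=1+O(\epsilon^2)$ on $x=0$, and it depends only on $P$. The mean of the $\theta$-component of the drag is zero. Also, $\overline{\mathsf k}$ is the weighted mean of the rates $-\dot\Lambda_i/(\delta\Lambda_i)$ of Lemma 2.2, with positive weights. Inserting the scaling into that lemma, with $e_i^2=2\epsilon^2\Gamma_i/\Lambda_i^*+O(\epsilon^4)$, gives $Y^0$.

For $\mu>0$, the interaction and the change of variables add $O(\mu)$ to the unscaled field. This remains true when the base point varies with $J$. Indeed, the derivative of the unscaled base point with respect to the scaled $J$ is $O(\epsilon)$, while the scaled component $Y_J$ is $O(1/\epsilon)$. The latter bound holds because the unscaled $Y_J$ is $O(\epsilon^2)$ at $\xi=0$. After scaling, an error $O(\mu)$ is at most $O(\mu/\epsilon^2)=\chi O(\epsilon)$.

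Finally, $\overline\Xi=|\gamma|+O(\epsilon)$ in regime (I). In regime (II) the same formula for $\overline{\mathsf k}$ gives $\overline\Xi\asymp\epsilon^2$. This proves (d). ∎

## 5. Attraction of an elliptic periodic orbit

In this section we consider any system of the form (4.3) that is continuous and $T$-periodic in $\theta$, and smooth in the other variables. We assume the following for $J$ in an interval $I$.

* The field $X$ preserves $J$ and has the Hamiltonian $\mathcal H(y,J)+O(|y-y(J)|^{d+1})$, with $d\ge3$.
* The point $y(J)$ is a non-degenerate local maximum of $\mathcal H(\cdot,J)$.
* The linearization $\mathcal A(J)$ of $X$ in $y$ at this point has eigenvalues of modulus less than $\pi/T$.
* $0<\overline\Xi<4$ at $(y(J),J)$.

The *drift* along the curve is $F(J)=\overline Y_J(y(J),J)$. Suppose that $F(J_*)=0$, and put $z_*=(y(J_*),J_*)$. Let $Q$ be the Hessian of $-\mathcal H$ at $z_*$ in all the variables $(y,J)$, extended as a Hermitian form. Let $\mathcal B=D\overline Y(z_*)$. Our damping condition is
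$$\operatorname{Re}Q(v,\mathcal Bv)\le-c\,Q(v,v)\quad\text{for every complex eigenvector }v\text{ of }\mathcal A(J_*).\tag{D}$$
Here $c>0$, and $v$ has zero $J$-component. The condition may be checked in any canonical coordinates $y$ near $y(J_*)$.

**Proposition 5.1.** *Assume (D). Let $0<q<\min\{1,c/8\}$ and $q(d-1)>2$. Let $I_0$ be a compact interval in the interior of $I$, with $J_*$ in its interior, on which $(J-J_*)F(J)<0$ for $J\ne J_*$. Then there is $x_0>0$ such that every solution with initial values*
$$J\in I_0,\qquad0<x<x_0,\qquad|y-y(J)|<x^q$$
*exists for all later $\theta$, and satisfies $z\to z_*$ and $x\asymp1/\theta$ as $\theta\to\infty$.*

*Proof.* Put $\upsilon=y-y(J)$ and
$$V=\mathcal H(y(J),J)-\mathcal H(y,J)\asymp|\upsilon|^2 .$$
With $\mathcal L=\partial_\theta+X\cdot\nabla$, we have $\mathcal LV=O(|\upsilon|^{d+1})$.

*Step 1: the level $J=J_*$.* We claim that there is a periodic polynomial $W^*$ of degree $2$ in $\upsilon$, without constant term, such that
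$$Y\cdot\nabla V+\mathcal LW^*\le-c\,Q(\upsilon,\upsilon)+O(|\upsilon|^3).\tag{5.1}$$
To see this, split $Y$ into three parts.

First, the function $(Y-\overline Y)\cdot\nabla V$ has mean zero. On $2$-jets, $\mathcal L$ acts as $\partial_\theta$ plus a constant operator whose eigenvalues have modulus less than $2\pi/T$. Hence this part is in the range of $\mathcal L$ modulo $O(|\upsilon|^3)$.

Second, the constant field $\overline Y(z_*)$ is tangent to the level, because $F(J_*)=0$. It is therefore the Hamiltonian field of a linear function $G(\upsilon)$. By antisymmetry of the Poisson bracket, $\overline Y(z_*)\cdot\nabla V=\mathcal LG+O(|\upsilon|^d)$.

Third, the remaining part contributes $Q(\upsilon,\mathcal B\upsilon)+O(|\upsilon|^3)$. The linear flow of $\mathcal A(J_*)$ preserves the definite form $Q$ on the level. So this quadratic form differs from its time average by the derivative of a quadratic form. If $\upsilon=\sum v_\Omega$ is the decomposition into eigenspaces, the average is $\sum\operatorname{Re}Q(v_\Omega,\mathcal Bv_\Omega)$. By (D), it is at most $-cQ(\upsilon,\upsilon)$. This proves (5.1).

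*Step 2: the other levels.* The function $Y\cdot\nabla V$ vanishes at $\upsilon=0$. The operator $\partial_\theta+\mathcal A(J)^\top$ is invertible on periodic functions. So there is a unique periodic $W_1$, linear in $\upsilon$, with $Y\cdot\nabla V+\mathcal LW_1=O(|\upsilon|^2)$. At $J_*$ it is the linear part of $W^*$.

Let $W$ be the sum of $W_1$ and the quadratic part of $W^*$. For small $\upsilon$ we get $Y\cdot\nabla V+\mathcal LW\le CV$ on a neighbourhood of $I_0$. By (5.1) and continuity, the bound improves to $-cV$ on some interval $|J-J_*|\le r_0$ inside $I_0$.

*Step 3: differential inequalities.* Put $\mathcal V=V+xW$, so that $|\mathcal V-V|\le\frac14V+O(x^2)$. In the region $|\upsilon|=O(x^{q/2})$ we have $\mathcal LV=o(x)V$, since $q(d-1)>2$.

Adding periodic terms of orders $x$ and $x^2$ to $J$ and $x$, respectively, removes the oscillating parts of $Y_J$ and $\Xi$ along the curve. Call the new variables $\tilde J$ and $\tilde x$, and use the slow time $d\varsigma=\tilde x\,d\theta$. In the same region,
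$$\frac{d\tilde J}{d\varsigma}=F(\tilde J)+O(x^{q/2}),\qquad\frac{d\log\tilde x}{d\varsigma}=-\overline\Xi+O(x^{q/2}),\qquad\frac{d\mathcal V}{d\varsigma}\le C_1\mathcal V+O(x).\tag{5.2}$$
For $|J-J_*|\le r_0$, we may take $C_1=-c/2$.

*Step 4: trapping.* Consider the set where
$$\mathcal V\le\tilde x^q,\qquad|\tilde J-J_*|\le r_0/2 .$$
On the boundary $\mathcal V=\tilde x^q$, (5.2) gives
$$\frac{d}{d\varsigma}(\mathcal V-\tilde x^q)\le\big(-\tfrac c2+4q+o(1)\big)\tilde x^q+O(x)<0 .$$
On the boundary in $\tilde J$, the drift points inward. The set is therefore positively invariant for small $x$. Inside it, (5.2) gives $x\asymp1/\theta$ and $\varsigma\to\infty$. Hence $\upsilon\to0$ and $J\to J_*$.

It remains to reach this set. The flow of $F$ carries $I_0$ into $|J-J_*|<r_0/4$ in some time $\varsigma_1$. Let $x_1$ be the initial value of $x$. For $\varsigma\le\varsigma_1$, and as long as $\mathcal V\le\tilde x^q$, we have $\tilde x\asymp x_1$. Gronwall's inequality then gives
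$$\mathcal V=O(x_1^{2q}+x_1)=o(\tilde x^q).$$
So the bound $\mathcal V\le\tilde x^q$ persists until $\varsigma_1$, and $\tilde J$ follows the flow of $F$ up to $o(1)$. ∎

We will apply this to the system of Proposition 4.2. The factor $\epsilon^2$ in its Hamiltonian does not affect (D), and it makes the eigenvalues of $\mathcal A$ smaller than $\pi/T$. The order $d$ depends on $c$, so we must find $c$ independently of $d$.

## 6. Resonant chains for $\alpha+\eta>0$

In this section we work in regime (I), with $\chi$ fixed. We prove the following.

**Proposition 6.1.** *Let $\alpha+\eta>0$ and $N\ge2$. There are an admissible type, a number $\chi>0$, and non-empty open sets of vectors $m$ and $b$, for which the hypotheses of Proposition 5.1 hold for all small $\epsilon$, with $z_*=z(h)$ and $h$ near $1$. If $N=2$ and $\eta=0$, then $j$ and $m$ may be prescribed.*

### 6.1. Reduction to three quadratic forms

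Consider the limit $\epsilon=0$, $h=1$. Let $\iota=(\mathsf P,\mathsf G)$ denote increments of the actions $(P,\Gamma)$, and let $\psi=(\phi,-\varpi)$ denote increments of the conjugate angles. The Hessian of $-\mathcal H$ is $\mathsf T(\iota)+\mathsf U(\psi)$, where
$$\mathsf T=\sum A_i\ell_i^2+\chi\sum\frac{\mathsf G_i^2}{2g_i^2},\qquad\mathsf U=2\chi\sum g_ig_{ik}(\phi_k-\varpi_i)^2,\qquad\ell=\ell(\mathsf P).$$
We identify these forms with symmetric matrices. The linearized equations are $\iota'=\mathsf U\psi$ and $\psi'=-\mathsf T\iota$.

Since $\sum A_i\ell_i\Lambda_i^*=3\sum n_i\ell_i=0$, the model drag (4.4) gives
$$\mathsf D(\iota):=\iota^\top\mathsf T\mathcal B\iota=\sum A_i\ell_i\,(s\ell_i-2p\,\mathsf G_i)-2\sigma\chi\sum\frac{\mathsf G_i^2}{2g_i^2}.$$
The positive term with $s$ is the obstacle, as $\mathsf D$ is never negative definite.

Call a triple $(\mathsf T,\mathsf U,\mathsf D)$ with $\mathsf T>0$ *damped* if $\mathsf D(\iota)<0$ for every real eigenvector $\iota$ of $\mathsf U\mathsf T$. This property is invariant under linear changes of $\iota$ accompanied by the dual change of $\psi$. It passes to direct sums. It is also open, because a limit of unit eigenvectors is an eigenvector of the limit.

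**Lemma 6.2.** *If the triple is damped, then the conclusion of Proposition 6.1 holds for the given $j$ and $\chi$, on a neighbourhood of the given $m$.*

*Proof.* Let $v=(\iota,\psi)$ be an eigenvector of the model on a level of $J$, with eigenvalue $\mathrm i\Omega\neq0$. Then $\iota\ne0$ and $\mathsf U\mathsf T\iota=\Omega^2\iota$. Hence
$$\operatorname{Re}Q(v,\mathcal Bv)=\mathsf D(\operatorname{Re}\iota)+\mathsf D(\operatorname{Im}\iota)<0 .$$
By compactness, (D) holds for the model with some constant $2c$. Fix $q$ and $d$ accordingly.

The tangent $\iota_0$ to the model curve at $h=1$ satisfies $\mathsf T\iota_0=\chi\nabla J$. Since $\nabla J$ is the direction of rotation, $\mathsf U\mathsf T\iota_0=0$. Therefore
$$\chi\,\frac{dF}{dh}=\chi\nabla J\cdot\mathcal B\iota_0=\mathsf D(\iota_0)<0 .$$
By (4.5), and since $(\nu_i)\ne0$, we can choose $b$ so that $F=0$ at $h=1$.

By Proposition 4.2, $\mathcal H$ and $\overline Y$ converge to the model, with derivatives, as $\epsilon\to0$. So for nearby $(m,b)$ and small $\epsilon$, the drift is strictly decreasing near $h=1$ and has a zero there. At that zero, (D) holds with the constant $c$. ∎

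### 6.2. Two planets

For $N=2$ the matrix $M$ is a number. Put
$$\varrho_i=\frac{g_i^2}{g_1^2+g_2^2},\qquad p_*=2\sum p_i\nu_i\varrho_i,\qquad\zeta=\frac{2M(g_1^2+g_2^2)}{\chi}.\tag{6.1}$$
Note that $\nu_1<0<\nu_2<1/(j+1)$.

The matrix $\mathsf U\mathsf T$ has the simple eigenvalues $\chi^2$, $\chi^2(1+\zeta)$ and $0$. The first belongs to the mode that decouples in the reduction of Sessin and Ferraz-Mello [18]. For this mode $\mathsf P=0$, so $\mathsf D<0$. The other two eigenvectors are $\mathsf G_i=\varrho_i\mathsf P$ and $\mathsf G_i=-\zeta\varrho_i\mathsf P$. By (4.5), the corresponding values of $\mathsf D/(M\mathsf P^2)$ are
$$s-p_*-2\sigma/\zeta\qquad\text{and}\qquad s-(2\sigma-p_*)\zeta .$$

Let $\eta=0$ and $\alpha>0$. Since $\beta\le\sigma<3$, we have $p_*<p<2\sigma$. At $\zeta=s/(2\sigma-p_*)$, the second value vanishes and the first equals $(s-2\sigma)(s+2\sigma-p_*)/s$. This is negative by (2.1). So both values are negative for slightly larger $\zeta$. As $\chi$ is free, we obtain a damped triple for every $j$ and $m$.

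### 6.3. Any number of planets

Set $\chi=1$. By (2.1), $s<2\sigma$.

**Lemma 6.3.** *For each $N\ge2$ there are an admissible type and masses $m_1,\dots,m_{N-1}$ such that the triple is damped for all sufficiently small $m_N$.*

*Proof.* We add one planet at a time. Suppose that $j_1,\dots,j_{k-1}$ and $m_1,\dots,m_{k-1}$ have been chosen. We will choose $j_k$ and $m_k$, and then let $m_{k+1}\to0$.

Put $M_k=A_{k+1}(j_k+1)^2$. As $m_{k+1}\to0$, (4.2) shows that
$$M_k\propto m_{k+1}^{-1},\qquad g_{k+1}=g_{k+1,k}\propto m_{k+1}^{1/2},\qquad g_{kk}\propto m_{k+1}.$$
The following two numbers are thus independent of $m_{k+1}$:
$$\zeta_k=2g_{k+1}^2M_k=3(j_k+1)^2\tilde f_{j_k}^2\,a_{k+1}^{-9/2}\,m_k^2,\qquad\zeta_k'=2g_{k,k-1}\,g_{kk}M_k .$$
Here $\zeta_1'=0$. For $k\ge2$, the number $\zeta_k'$ is a positive multiple of $m_k$. We define $m_k$ by the *tuning condition*
$$\zeta_k+\zeta_k'=1 .\tag{6.2}$$
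It has a unique positive solution. Since $\zeta_k\le1$, Lemma 2.1 shows that $m_k\to0$ as $j_k\to\infty$.

We take $j_k\ge2$ so large that three conditions hold.

1. If $k\ge2$, the triple of the first $k$ planets is damped. This is possible by induction, because that triple does not depend on $j_k$.
2. $n_i/n_{k+1}<1+1/(j_i-1)$ for all $i\le k$. For $i<k$ this follows from the corresponding bound at the previous step. Since also $n_i/n_{k+1}>1+1/j_i$ for $i<k$, the type stays admissible.
3. $2|p|/(j_k+1)<2\sigma-s$.

Normalize the new variables by
$$\mathsf P_k=\frac{\mathsf x_1}{\sqrt{M_k}},\qquad\mathsf G_{k+1}=\sqrt2\,g_{k+1}\mathsf x_2,\qquad\phi_k=\sqrt{M_k}\,\psi_1,\qquad-\varpi_{k+1}=\frac{\psi_2}{\sqrt2\,g_{k+1}}.$$
Let $k\ge2$ and $m_{k+1}\to0$. Then the contribution of $\mathsf P_k$ to $\ell_k$ tends to zero, and $g_k\to g_{k,k-1}$. Also $2g_kg_{kk}(\phi_k-\varpi_k)^2\to\zeta_k'\psi_1^2$. The triple therefore converges to the direct sum of the triple of the first $k$ planets and
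$$\mathsf T=\mathsf x_1^2+\mathsf x_2^2,\qquad\mathsf U=(\sqrt{\zeta_k}\,\psi_1+\psi_2)^2+\zeta_k'\psi_1^2,\qquad\mathsf D=s\,\mathsf x_1^2-\frac{2p\sqrt{\zeta_k}}{j_k+1}\mathsf x_1\mathsf x_2-2\sigma\,\mathsf x_2^2 .$$
For $k=1$ we also normalize $\mathsf G_1=\sqrt2g_1\mathsf x_0$. The limit is then the direct sum of the same block and the one-dimensional damped triple $(1,1,-2\sigma)$.

By (6.2), the matrix of $\mathsf U$ in this block is
$$\begin{pmatrix}1&\sqrt{\zeta_k}\\ \sqrt{\zeta_k}&1\end{pmatrix}.$$
Its eigenvalues are distinct, and its eigenvectors are $(1,\pm1)$. On them,
$$\mathsf D=s-2\sigma\mp\frac{2p\sqrt{\zeta_k}}{j_k+1}<0$$
by the third condition. So the limit is damped. By openness, so is the triple for small $m_{k+1}$. ∎

Lemmas 6.2 and 6.3, together with Section 6.2, prove Proposition 6.1.

## 7. Capture of two planets

Now let $N=2$, in either regime, and let $\chi$ be small. With $p_*$ and $\varrho_i$ as in (6.1), put
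$$b_*=2\sum(\sigma_i-p_i\nu_i)g_i^2 .$$

**Proposition 7.1.** *Suppose that $p_*>s_0$ and $b_*>0$, and that $\sum\nu_i\Lambda_i^*b_i$ is sufficiently close to $b_*$. Fix $P_{\rm in}>0$ with $s_0P_{\rm in}<b_*/2$. For all small $\epsilon$ and $\chi$, the curve of Proposition 4.2 extends beyond $P=P_{\rm in}$, where $|\xi|=O(\chi)$. The hypotheses of Proposition 5.1 hold on an interval $I_0$ that reaches this point, with $z_*=z(h)$ and $h$ near $1$.*

The two frequencies are now of different orders, $\sqrt\chi$ and $\chi$, so (D) does not follow by continuity.

**Lemma 7.2.** *Let $0<c<\min\{\frac12(p_*-s_0),\sigma_1,\sigma_2\}$. For any fixed $d$, the inequality (D) holds at $z(h)$ when $\epsilon$, $\chi$ and $|h-1|$ are small enough.*

*Proof.* Consider any sequence of eigenvectors along which these three numbers tend to zero. It suffices to prove the inequality along a subsequence.

On a level of $J$, the angle $\psi_i=\phi-\varpi_i$ is conjugate to $\Gamma_i$. Write $v=(\mathsf P,\mathsf G,\psi)$, with $\mathsf P=\mathsf G_1+\mathsf G_2$. By (4.6), the components of the covector $Qv$ are
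$$Q_P=M_\epsilon\mathsf P+o(\chi|v|),\qquad Q_{\Gamma_i}=\frac{\chi\mathsf G_i}{2g_i^2}+o(\chi|v|),\qquad Q_{\psi_i}=2\chi g_i^2\psi_i+o(\chi|v|),$$
where $M_\epsilon=-\mathcal H_0''(P)\to M$. The eigenvalue equations are
$$\mathrm i\Omega\,\mathsf G_i=Q_{\psi_i},\qquad\mathrm i\Omega\,\psi_i=-Q_P-Q_{\Gamma_i},$$
and we may assume that $\Omega>0$.

Normalize $|\mathsf G|=1$ and put $R=\Omega^2/\chi$. The first equation gives
$$\psi_i=\frac{\mathrm i\Omega\mathsf G_i}{2\chi g_i^2}+o(|v|),\qquad|v|=O(1+\Omega/\chi).$$
Insert this into the second. Since $(\Omega+\chi)^2/\chi\le2(R+\chi)$, we obtain
$$(R-\chi)\mathsf G_i=2g_i^2Q_P+o(R+\chi),\qquad Q_P=M_\epsilon\mathsf P+o(R+\chi).\tag{7.1}$$
In particular, $R$ is bounded. Summing over $i$ gives
$$\big(R-\chi-2M_\epsilon(g_1^2+g_2^2)\big)\mathsf P=o(R+\chi).$$
Along a subsequence, one of the following two cases occurs.

*Case 1: $R\to2M(g_1^2+g_2^2)$.* By (7.1), $\mathsf G_i=\varrho_i\mathsf P+o(1)$, so $|\mathsf P|\asymp1$. Since $\chi|v|\to0$, we have $Q_\Gamma,Q_\psi\to0$. By Proposition 4.2(c), $\mathcal Bv$ differs by $o(1)$ from its value for the model drag. Using (4.5), we find
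$$Q(v,\mathcal Bv)=(s_0-p_*)M|\mathsf P|^2+o(1),\qquad Q(v,v)=2M|\mathsf P|^2+o(1).$$

*Case 2: $\mathsf P=o(R+\chi)$.* Then (7.1) gives $R=\chi+o(\chi)$ and $Q_P=o(\chi)$. Hence $|v|=O(1)$ and $Q_\psi=O(\chi)$. The angular components of $\mathcal Bv$ tend to zero. Therefore
$$Q(v,\mathcal Bv)=-\chi\sum\frac{\sigma_i|\mathsf G_i|^2}{g_i^2}+o(\chi),\qquad Q(v,v)=\chi\sum\frac{|\mathsf G_i|^2}{g_i^2}+o(\chi).$$

In both cases (D) holds far enough along the subsequence. ∎

*Proof of Proposition 7.1.* Fix $c$ as in Lemma 7.2, and then $q$ and $d$.

We first extend the curve. In the coordinates $y=\xi\mathrm e^{-\mathrm i\phi}\in\mathbb C^2$, the autonomous Hamiltonian given by Lemma 4.1 is
$$\mathcal H=\mathcal H_0(J+|y|^2)+\chi\Big(2\operatorname{Re}\sum g_iy_i+O(\epsilon)\Big).$$
The error is smooth also at $y=0$.

We now define $h$ by $\chi h=-\mathcal H_0'(P)$, which changes the earlier parameter by $O(\epsilon)$. Let $h\ge\frac12$ and $P\le2P_{\rm in}$. At fixed $P$, the condition that the base point be critical for $\mathcal H(\cdot,J)$ reads
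$$y_i=\frac{g_i+O(\epsilon)}{h}.$$
The right-hand side is a contraction in $y$. Its fixed point extends the earlier curve, and $|y|=O(\chi)$ at $P=P_{\rm in}$.

The Hessian at fixed $J$ is
$$-2\chi h\,|dy|^2+\mathcal H_0''(P)\,(d|y|^2)^2+\chi O(\epsilon),$$
which is bounded and negative definite. Moreover,
$$\frac{dJ}{dh}=\chi\big(M^{-1}+O(\epsilon)\big)+\frac{2(g_1^2+g_2^2)+O(\epsilon)}{h^3}>0 .$$
So the curve is a graph over $J$. As before, we apply Lemma 4.1 on each level. This gives the standing assumptions of Section 5 along the whole curve. The bound on $\overline\Xi$ is proved as in Proposition 4.2(d).

It remains to find the sign of the drift. By (4.4) and (4.5),
$$F=s_0P+\frac{b_*}{h^2}-\sum\nu_i\Lambda_i^*b_i+O(\epsilon).$$
For $h\le2$ we have $P=O(\chi)$. On this range $F$ is strictly decreasing, with a zero as close to $h=1$ as we wish. For $h\ge2$ and $P\le P_{\rm in}$, the choice of $P_{\rm in}$ gives $F<0$. Lemma 7.2 supplies (D) at the zero. ∎

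## 8. Completing the proofs of Theorems 3.1 and 3.2

Suppose that Proposition 5.1 applies. The initial values it allows, with arbitrary $\theta$ and $\phi_1$, contain a non-empty open set. Since $x$ determines $\rho$, this gives an open set in the phase space of (1.3).

For these solutions $x\asymp1/\theta$, so $\rho\asymp\theta^{-1/|\gamma|}$. Because $dt\asymp\rho^3d\theta$ and $|\gamma|=3-s$, we have $\omega<\infty$ and
$$\omega-t\asymp\theta^{-s/|\gamma|}\asymp\rho^s .$$
Since $|u_i|\asymp\rho^2$, item 1 of Definition 2.3 follows.

The constant $z=z_*$ solves the reduced undamped system. It is therefore an orbit of the undamped problem that is periodic up to a rotation, which gives item 4.

The change of variables is $O(\mu)=O(\epsilon^3)$. So (4.7), together with the shifts made in Section 4.2, gives item 3. It also shows that, near $t=\omega$,
$$e_i=\epsilon\Big(\frac{g_i}{h}\sqrt{\frac2{\Lambda_i^*}}+O(\epsilon)\Big).\tag{8.1}$$
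This gives item 2.

**Theorem 3.1.** Apply Proposition 6.1 with $\epsilon=(\mu/\chi)^{1/3}$. As $b$ ranges over an open set and $\delta$ over $(0,\infty)$, the coefficients of regime (I) fill an open set $\mathcal D_\mu$. Formula (8.1) gives $e_i\asymp\mu^{1/3}$.

**Theorem 3.2.** We check the hypotheses of Proposition 7.1.

In case (A) we use regime (I). As $m_2/m_1\to0$, we have $\nu_1\to0$, $\nu_2\to\frac12$ and $\varrho_2\to1$. Hence $p_*\to p$. By Lemma 2.2, the inequality $p>s$ is equivalent to $(\alpha+\beta)^2>2\alpha+5\beta$. Also $b_*>0$, because $p\nu_i<p/2<\sigma$. We let $b$ vary near a solution of $\sum\nu_i\Lambda_i^*b_i=b_*$. For fixed $\epsilon$, this gives an open interval of ratios $\delta_2/\delta_1$.

In case (B) we use regime (II), with $\sigma_i=\delta_ia_i^{-\beta}/\delta$. We have
$$\frac{|\nu_1|}{\nu_2}=\frac{\Lambda_2^*}{\Lambda_1^*},\qquad\frac{\varrho_1}{\varrho_2}=\frac{f_j^2\Lambda_2^*}{\tilde f_j^2\Lambda_1^*}.$$
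So $p_*>0$ is exactly the second bound in (3.1). Since $\beta<\frac32$, we have $p_i<\sigma_i$, and thus $b_*>0$. Finally,
$$\sum\nu_i\Lambda_i^*b_i=b_0\,\nu_2\Lambda_2^*(\sigma_2-\sigma_1).$$
By the first bound in (3.1), this equals $b_*$ for a suitable $b_0>0$. Every $\eta$ close to $1$ is then of the form $1-b_0\epsilon^2$ with $\epsilon$ small.

In both cases we now fix $\epsilon$ and let $\mu=\chi\epsilon^3$ be small. We take initial values near the point $P=P_{\rm in}$ of the curve. There the eccentricities are $O(\mu/\epsilon^2)$. The period ratio exceeds $(j+1)/j$ by an amount of order $\epsilon^2P_{\rm in}$, because $\ell_1<0<\ell_2$. Formula (8.1) gives a lower bound $e_0$ that is independent of $\mu$. ∎

## 9. Discussion

The condition (1.2), which gives circularization for one planet, does not guarantee it for a planetary system. Arbitrarily small masses can produce an attracting total collision, along which the planets keep revolving and never become circular. In the Newtonian problem, by contrast, a total collision requires zero angular momentum.

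Our results have the following limits.

* The case $\alpha=\eta=0$ is not covered. There $2\sigma=s$, the two effects in Section 6 cancel at leading order, and higher-order terms must decide.
* In Theorem 3.1 the ratios of the drag coefficients lie in windows of relative width of order $\mu^{2/3}$. For $N\ge3$ the masses are also strongly ordered. Theorem 3.2(B) needs no such tuning, but it treats only two planets.
* The open sets of initial conditions are thin neighbourhoods of periodic orbits, whose width is a power of the initial ratio of drag to gravity. We do not determine the full basins.
* We consider only planar motions.

A natural next problem is to find the probability that a system started far from resonance ends in a resonant collapse.
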